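\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\textup{\textsf{OPT}}\xspace}
\newcommand{\Round}{\textup{\textsf{Round}}\xspace}
\newcommand{\LP}{\textup{\textsf{LP}}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}

\title{Improved Algorithms for Discrete Machine Minimization\\ Beyond Randomized Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Discrete Machine Minimization problem, each of $n$ jobs has a list of time intervals and must run in one of them. The goal is to use as few machines as possible. The best known approximation ratio has been $O(\log n/\log\log n)$, from the randomized rounding of Raghavan and Thompson (1987). Better ratios are known when each job has a single window, given by a release time and a deadline. For the more general problem of directed congestion minimization, randomized rounding is known to be optimal up to a constant factor.

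We show that it is not optimal for Discrete Machine Minimization. For every $r$ up to $\Theta(\log\log n/\log\log\log n)$, we give an $O(\log n/(r\log\log n))$-approximation algorithm with running time $N^{O(r)}$, where $N$ is the input size. This yields the ratio $O(\log n\cdot\log\log\log n/(\log\log n)^2)$ in quasi-polynomial time, and the ratio $\varepsilon\log n/\log\log n$ in polynomial time for every constant $\varepsilon>0$. The algorithm rounds $r$ levels of the Sherali--Adams hierarchy, and we prove a matching integrality gap for all these values of $r$. The result extends to Rent Minimization with short jobs.
\end{abstract}

\section{Introduction}

\emph{Machine Minimization} asks for the fewest identical machines on which $n$ jobs can run without preemption. Chuzhoy, Guha, Khanna, and Naor~\cite{CGKN} distinguish two versions. In the \emph{continuous} version, a job may run anywhere between its release time and its deadline. In the \emph{discrete} version, a job has an explicit list of intervals and must run in one of them. The intervals of a list may be far apart and may have different lengths. For example, a cloud request that can be served on any of several nights fits only the discrete version.

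Machine Minimization also underlies the models in which machines are paid for by the period. In \emph{Rent Minimization}, due to Saha~\cite{Saha}, each rent provides one machine for $T$ time units, and Machine Minimization is the case $T=\infty$. Sun, Yang, and Zhang~\cite{SYZ} obtain a $6$-competitive online renting algorithm for unit-size jobs by following an offline oracle. For jobs of general size, they point out that the approximability is unsettled even offline and with $T=\infty$. We study this offline question for the discrete version.

\paragraph*{Why consider the discrete version?}
The randomized rounding of Raghavan and Thompson~\cite{RT} gives an $O(\log n/\log\log n)$-approximation for both versions. For the continuous version, Chuzhoy et al.~\cite{CGKN} improve the ratio to $O((\log n/\log\log n)^{1/2})$, and Yaw~\cite{Yaw} has recently lowered the exponent to $1/3$. Both algorithms work with the jobs whose windows lie inside a given period, so they rely on each job having a single window.

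To our knowledge, the bound of Raghavan and Thompson has not been improved for the discrete version, even in quasi-polynomial time. Chuzhoy and Naor~\cite{CN} prove that this version is $\Omega(\log\log n)$-hard to approximate unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$. They prove the same bound for congestion minimization in directed graphs, which contains the discrete version as a special case. For congestion minimization, the gap was then closed from below. Chuzhoy, Guruswami, Khanna, and Talwar~\cite{CGKT} show that randomized rounding is optimal up to a constant factor, unless NP has randomized algorithms with running time $n^{O(\log\log n)}$.

We show that the scheduling problem behaves differently. Below, $N$ is the input size and all logarithms are in base $2$.

\begin{theorem}
\label{thm:main}
Let $n$ be sufficiently large, and let $r$ be an integer with $1\le r\le \frac{\log\log n}{8\log\log\log n}$. There is a randomized algorithm for Discrete Machine Minimization with at most $n$ jobs that runs in expected time $N^{O(r)}$ and has approximation ratio
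$$\frac{13\log n}{r\log\log n}.$$
\end{theorem}

Taking $r$ as large as possible, or taking $r$ constant, gives the following.

\begin{corollary}
\label{cor:main}
Discrete Machine Minimization admits
\begin{enumerate}
\item[1)] an $O\left(\frac{\log n\cdot\log\log\log n}{(\log\log n)^2}\right)$-approximation in expected time $N^{O(\log\log n/\log\log\log n)}$;
\item[2)] for every constant $\varepsilon>0$ and all large $n$, an $\frac{\varepsilon\log n}{\log\log n}$-approximation in expected polynomial time.
\end{enumerate}
\end{corollary}

So, under the assumption of~\cite{CGKT}, the tight hardness result for congestion minimization has no analogue for Discrete Machine Minimization. Our algorithm rounds the level-$r$ Sherali--Adams relaxation~\cite{SA} defined in Section~\ref{sec:framework}. No rounding of this relaxation can do better by more than a constant factor.

\begin{theorem}
\label{thm:gap}
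For infinitely many $n$ and every $r\ge 1$, there is an instance with $n$ jobs on which the level-$r$ relaxation is feasible for one machine, while every schedule needs at least $\frac{\log n}{(r+1)\log\log n}$ machines.
\end{theorem}

\paragraph*{Our techniques.}
Randomized rounding samples one interval for each job. A pile of $h$ samples forms at a given time with probability roughly $h^{-h}$, and a union bound gives the ratio $\log n/\log\log n$. We draw further samples and choose among them, so that a load of $h$ can arise only if $\Omega(rh)$ samples fall into piles.

After sampling once, we cover the sampled intervals by a sparse subfamily of them, called \emph{anchors}. For each anchor $u$, we condition the fractional solution on choosing $u$. The conditioned solution keeps all other jobs away from $u$. We round it recursively for the jobs that sit in a high pile and meet the part of the time line assigned to $u$. Such a job moves to its new interval if the pile there is no higher than its old one.

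Two kinds of jobs now contribute to the load at a time $t$. A job that moved to $t$ is explained by a pile in a recursive schedule, and also by the pile that it left. A job that refused to move away from $t$ is explained by the pile at $t$, and also by a pile in the recursive schedule of the anchor above $t$. That schedule avoids its anchor and puts no load on $t$, so it is not charged twice. In both cases we find one more pile than the recursion alone provides. Each level therefore adds a constant to the exponent of the tail bound. Many recursive calls can send jobs to the same time, and we control their number through the consistency of the conditioned solutions.

Some ingredients come from earlier work. Chuzhoy et al.~\cite{CGKN} strengthen the natural relaxation by asking what happens underneath a chosen interval. Recursive conditioning in a hierarchy is used for scheduling by Levey and Rothvoss~\cite{LR}. Taking the less loaded of two candidates is the idea of balanced allocations~\cite{ABKU}. What is new here is to condition separately on each anchor of a sampled solution, and to charge the load as above.

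\paragraph*{Extension to the model with rents.}
With arbitrary lists, Rent Minimization contains Set Cover, so a sublogarithmic ratio is not to be expected (Section~\ref{sec:rent}). Call a job \emph{short} if its whole list fits into one period of length $T$. For such jobs, a standard partition of the time line transfers our result.

\begin{theorem}
\label{thm:rent}
Theorem~\ref{thm:main} also holds for Rent Minimization with interval lists and short jobs, with the ratio multiplied by $9$.
\end{theorem}

\paragraph*{Other related works.}
Bender et al.~\cite{Bender} introduce the Calibration problem, which is Rent Minimization with a bound on the number of parallel machines. Fineman and Sheridan~\cite{FS} reduce it to continuous Machine Minimization for jobs of general size, allowing extra machines. Online, the best competitive ratio for single-window jobs is $\Theta(\log(p_{\max}/p_{\min}))$, where $p_{\max}$ and $p_{\min}$ are the extreme processing times~\cite{Saha}. For unit-size jobs and $T=\infty$, it is $e$~\cite{DMPY}.

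\section{Preliminaries}

This section fixes the model and collects three elementary tools.

\paragraph*{Discrete Machine Minimization.}
There is a set $\calJ$ of at most $n$ jobs. Job $j$ has a nonempty finite list $\calL_j$ of \emph{options}, and we say that $j$ \emph{owns} them. An option $v$ is a nonempty interval $[s_v,c_v)$ with integer endpoints. Options of different jobs are different objects, even if they are equal as intervals. All times are integers. We call $s_v$ the \emph{first time} of $v$ and $c_v-1$ its \emph{last time}.

A \emph{schedule} $\sigma$ for a job set $J$ chooses an option $\sigma(j)\in\calL_j$ for each $j\in J$. Its \emph{load} at time $t$ is
$$A_\sigma(t)=|\{j\in J : t\in\sigma(j)\}|.$$
The chosen intervals can be assigned greedily to $\max_t A_\sigma(t)$ machines, and no fewer machines suffice. We write \OPT for the smallest maximum load of a schedule for $\calJ$.

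\paragraph*{Heights.}
The \emph{height} of job $j$ in $\sigma$ is the load at its first time, $H_\sigma(j)=A_\sigma(s_{\sigma(j)})$.

\begin{fact}
\label{fac:height}
Consider $\ell\ge1$ jobs whose options in $\sigma$ contain a common time. If $j$ is one of them whose option starts latest, then $H_\sigma(j)\ge\ell$. In particular, the maximum load equals the maximum height.
\end{fact}
\begin{proof}
All $\ell$ options contain the first time of $\sigma(j)$.
\end{proof}

\paragraph*{A Tail Bound.}
We use the Chernoff bound in the following crude form.

\begin{fact}
\label{fac:chernoff}
Let $X$ be a sum of independent $0/1$ variables with $\mathbf{E}[X]\le q$. For every $B\ge e$ and every real $z$, we have $\Prob{X\ge z}\le B^{Bq-z}$.
\end{fact}
\begin{proof}
We have $\mathbf{E}[B^X]\le e^{(B-1)q}\le B^{Bq}$. Apply Markov's inequality.
\end{proof}

\paragraph*{Anchors and Zones.}
Given a finite family $F$ of options, we cover its union greedily from left to right. In step $k$, let $t$ be the earliest time that lies in a member of $F$ but not in $Z_1\cup\dots\cup Z_{k-1}$. If there is no such time, we stop. Otherwise, let $u_k$ be a member of $F$ that contains $t$ and ends latest, and put $Z_k=[t,c_{u_k})$. We call $u_k$ an \emph{anchor} and $Z_k$ its \emph{zone}. The anchors are distinct, each zone lies inside its anchor, and the zones partition the union of $F$.

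\begin{lemma}[Zones]
\label{lem:zones}
The anchors and zones have the following properties.
\begin{enumerate}
\item[1)] If $o\in F$ has its first time in $Z_k$, then $o$ meets no zone other than $Z_k$ and $Z_{k+1}$.
\item[2)] If $o\in F$ meets $Z_k$, then $u_k$ contains the first time or the last time of $o$.
\item[3)] Every time lies in at most two anchors.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_o\in Z_k$, so that $u_k$ contains the first time of $o$. If $c_o\le c_{u_k}$, then $o\subseteq Z_k$. Otherwise $o$ contains the time $c_{u_k}$. Then $Z_{k+1}$ starts at this time, and $c_{u_{k+1}}\ge c_o$ by the greedy choice. Hence $o\subseteq Z_k\cup Z_{k+1}$, and $u_{k+1}$ contains the last time of $o$. This proves 1) and 2).

The anchor $u_k$ ends where $Z_k$ ends, so by 1) it meets only $Z_{k-1}$ and $Z_k$. Thus a time in $Z_k$ lies in no anchor other than $u_k$ and $u_{k+1}$.
\end{proof}

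\section{Relaxation-based Algorithm Framework}
\label{sec:framework}

We first reduce the problem to instances that fit on one machine. On such instances, choosing an option excludes every option that meets it.

\paragraph*{Unfolding the machines.}
For $m\ge1$, the \emph{$m$-fold instance} places $m$ disjoint translates of the time horizon side by side, and replaces every option by its $m$ translates. It has the same jobs as the original instance. If $\OPT\le m$, it has a schedule of load $1$, in which each translate plays the role of one machine. Conversely, a schedule of maximum load $h$ for the $m$-fold instance \emph{folds} into a schedule of maximum load at most $mh$ for the original instance.

\paragraph*{The relaxation.}
The level-$r$ relaxation $\LP_r$ of the question whether an instance has a schedule of load $1$ has a variable $y_S\ge0$ for every set $S$ of at most $r+1$ options. It requires $y_\varnothing=1$ and, for every $S$ with $|S|\le r$,
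\begin{align}
\sum_{v\in\calL_j} y_{S\cup\{v\}} &= y_S &&\text{for every job } j, \label{eqn:job}\\
\sum_{v\ni t} y_{S\cup\{v\}} &\le y_S &&\text{for every time } t. \label{eqn:time}
\end{align}
A schedule of load $1$ gives a solution: let $y_S=1$ if it chooses all options of $S$, and $y_S=0$ otherwise.

Given a solution $y$ and a set $S$ with $|S|\le r$ and $y_S>0$, the \emph{solution conditioned on $S$} is
$$x^S_v=y_{S\cup\{v\}}/y_S.$$

\begin{lemma}[Conditioning]
\label{lem:cond}
Let $|S|\le r$ and $y_S>0$.
\begin{enumerate}
\item[1)] The vector $x^S$ is a probability distribution on each list, and $\sum_{v\ni t}x^S_v\le1$ for every time $t$.
\item[2)] If $u\in S$ and an option $v\ne u$ meets $u$, then $x^S_v=0$.
\item[3)] If $|S|\le r-1$, then for every option $v$ and every time $t$,
$$\sum_{u\ni t,\ x^S_u>0} x^S_u\, x^{S\cup\{u\}}_v\le x^S_v.$$
\end{enumerate}
\end{lemma}
\begin{proof}
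Property 1) restates \eqref{eqn:job} and \eqref{eqn:time}. For 2), apply \eqref{eqn:time} at a time in $u\cap v$, where the term of $u$ already equals $y_S$. For 3), the left side is at most $\sum_{u\ni t}y_{S\cup\{v\}\cup\{u\}}/y_S$. Now apply \eqref{eqn:time} to the set $S\cup\{v\}$.
\end{proof}

Algorithm~\ref{alg:framework} states the framework. The procedure \Round and the bound $h^*$ are defined in the next section.

\begin{algorithm}[htbp]
\caption{Relaxation-based Algorithm Framework}
\label{alg:framework}
\begin{algorithmic}
\Procedure{\textsf{MinMachines}}{$\calJ$: jobs, $r$: level}
\State Find the least $m$ for which $\LP_r$ of the $m$-fold instance has a solution $y$.
\Repeat
\State $\sigma\gets\Round(\varnothing,\calJ,r)$ \Comment{Run on the $m$-fold instance, using $y$.}
\Until{the maximum load of $\sigma$ is at most $h^*$}
\State \Return the schedule obtained by folding $\sigma$
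\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:framework}
Suppose that $\Round(\varnothing,\calJ,r)$ has maximum load at most $h^*$ with probability at least $1/2$. Then Algorithm~\ref{alg:framework} is an $h^*$-approximation, and it makes at most two trials in expectation.
\end{lemma}
\begin{proof}
The relaxation is feasible for the $\OPT$-fold instance, so $m\le\OPT$. The output has maximum load at most $mh^*$. The trials are independent, and each succeeds with probability at least $1/2$.
\end{proof}

\section{The Recursive Rounding Algorithm}
\label{sec:round}

Fix a solution $y$ of $\LP_r$. We use the parameters
$$B=\max\left\{2^{12},\left\lceil\sqrt{\log n}\right\rceil\right\},\qquad \gamma_i=1+\frac i6,\qquad a_0=B+2,$$
and, for $i\ge1$,
$$L_i=24\,a_{i-1},\qquad a_i=26\,\gamma_i\,a_{i-1}.$$
Finally, let $h^*=(a_r+\log_B(2n))/\gamma_r$. The rounding procedure is Algorithm~\ref{alg:round}. Every call uses fresh randomness, and ties are broken by a fixed rule.

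\begin{algorithm}[htbp]
\caption{The Recursive Rounding Algorithm}
\label{alg:round}
\begin{algorithmic}
\Procedure{\textsf{Round}}{$S$: conditioned options, $J$: jobs, $i$: remaining levels}
\State Draw a \emph{sample} $\tau(j)\in\calL_j$ from $x^S$, independently for each $j\in J$.
\If{$i=0$}
\State \Return $\tau$
\EndIf
\State Compute the anchors and zones of the family $\{\tau(j): j\in J\}$.
\State Call $j\in J$ \emph{deep} if $H_\tau(j)>L_i$ and $\tau(j)$ is not an anchor.
\For{each anchor $u$}
\State $J_u\gets$ the deep jobs whose samples meet the zone of $u$
\State $\sigma_u\gets\Round(S\cup\{u\},J_u,i-1)$
\EndFor
\State $\sigma\gets\tau$
\For{each deep job $j$}
\If{$H_{\sigma_u}(j)\le H_\tau(j)$ for some anchor $u$ with $j\in J_u$}
\State $\sigma(j)\gets\sigma_u(j)$ for the first such $u$ \Comment{We say that $j$ \emph{moves via} $u$.}
\EndIf
\EndFor
\State \Return $\sigma$
\EndProcedure
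\end{algorithmic}
\end{algorithm}

The heights $H_\tau$ and $H_{\sigma_u}$ refer to the complete schedules $\tau$ and $\sigma_u$. They are not updated when jobs move.

A call $\Round(S,J,i)$ is \emph{valid} if $y_S>0$ and $|S|+i\le r$. The initial call is valid. An anchor $u$ is a sample, so $x^S_u>0$, and hence a valid call makes only valid calls.

\begin{lemma}[Avoidance]
\label{lem:avoid}
A valid call $\Round(S,J,i)$ returns only options $v$ with $x^S_v>0$. Moreover, $\sigma_u(j)$ is disjoint from $u$ for every anchor $u$ and every $j\in J_u$.
\end{lemma}
\begin{proof}
We use induction on $i$. Samples have positive value in $x^S$. If $v=\sigma_u(j)$, then $x^{S\cup\{u\}}_v>0$ by induction, and property 3) of Lemma~\ref{lem:cond} gives $x^S_v\ge x^S_u\,x^{S\cup\{u\}}_v>0$. The owner of $u$ is not deep, so $v\ne u$. By property 2) of Lemma~\ref{lem:cond}, $v$ does not meet $u$.
\end{proof}

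The next lemma is our main technical statement. It says that the decay rate of the height grows linearly with the number of levels. The factor $x^S_v$ is needed in the induction, where we sum over all jobs that could be sent to a given time.

\begin{lemma}
\label{lem:tail}
Let $\sigma$ be the output of a valid call $\Round(S,J,i)$. For every $j\in J$, every $v\in\calL_j$, and every integer $h\ge1$,
$$\Prob{\sigma(j)=v \text{ and } H_\sigma(j)\ge h}\le x^S_v\cdot B^{\,a_i-\gamma_i h}.$$
\end{lemma}

We first derive the approximation ratio from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:tail} to $\Round(\varnothing,\calJ,r)$ with $h=\lfloor h^*\rfloor+1$, and sum over all $j$ and $v$. By Fact~\ref{fac:height}, the maximum load exceeds $h^*$ with probability at most $n\cdot B^{a_r-\gamma_rh^*}=1/2$. By Lemma~\ref{lem:framework}, the algorithm is an $h^*$-approximation.

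It remains to estimate $h^*$. For large $n$, we have $a_0\le2\sqrt{\log n}$ and $26\gamma_r\le31r\le(\log\log n)^2$. The upper bound on $r$ then gives
$$a_r\le a_0\cdot(\log\log n)^{2r}\le 2(\log n)^{3/4}.$$
Since $\log B\ge\frac12\log\log n$ and $\gamma_r\ge r/6$, for large $n$ we obtain
$$h^*\le\frac6r\left(2(\log n)^{3/4}+\frac{2\log(2n)}{\log\log n}\right)\le\frac{13\log n}{r\log\log n}.$$
The running time is bounded in Section~\ref{sec:time}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tail}}

We use induction on $i$, for all $S$ and $J$ at once. Fix $j$ and $v$, and write $x=x^S$ and $t=s_v$. When $\sigma(j)=v$, the height of $j$ is $A_\sigma(t)$.

Suppose first that $i=0$. We have $\tau(j)=v$ with probability $x_v$. Independently of this, the number of other samples containing $t$ is a sum of independent $0/1$ variables with mean at most $1$. By Fact~\ref{fac:chernoff}, the probability in the lemma is at most $x_vB^{B-(h-1)}\le x_vB^{a_0-\gamma_0h}$.

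From now on, let $i\ge1$, assume the lemma for $i-1$, and write $L=L_i$. We describe the load at $t$ by a set of records, with one record for each recursive call that is responsible for a part of it.

\begin{definition}[Record]
A \emph{record} is a tuple $(o,u,w,\ell)$ with the following properties.
\begin{itemize}
\item The options $o$ and $w$ belong to the same job of $J$, and at least one of them contains $t$.
\item The option $u$ belongs to another job of $J$, has $x_u>0$, and contains the first or the last time of $o$.
\item The \emph{value} $\ell$ is a positive integer.
\end{itemize}
The record \emph{mentions} $o$, $u$, and $w$. Its \emph{weight} is
$$\wt(o,u,w,\ell)=x_o\cdot x_u\cdot x^{S\cup\{u\}}_w\cdot 2^{-\ell}.$$
Let $j'$ be the owner of $o$. The record \emph{occurs} if $u$ is an anchor, $j'\in J_u$, and
$$\tau(j')=o,\qquad \sigma_u(j')=w,\qquad H_\tau(j')\ge\ell,\qquad H_{\sigma_u}(j')\ge\ell.$$
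\end{definition}

The collection of all records is fixed in advance; only their occurrence is random. For a finite set $R$ of records, let $\ell(R)$ be the sum of their values and $\wt(R)$ the product of their weights. The set $R$ \emph{occurs} if all its records occur. The \emph{jobs of $R$} are the owners of the options $o$ and $u$ in its records. We call $R$ \emph{proper} if these are $2|R|$ distinct jobs. In particular, the records of a proper set have distinct options $u$. The empty set is proper, has weight $1$, and always occurs.

\begin{lemma}[Explaining the load]
\label{lem:explain}
If $\sigma(j)=v$, then some proper set $R$ with $\ell(R)\ge A_\sigma(t)-L-2$ occurs, such that
\begin{enumerate}
\item[(a)] some record of $R$ mentions $v$, or
\item[(b)] $\tau(j)=v$ and $j$ is not a job of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We split the jobs whose options in $\sigma$ contain $t$ into groups.

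\emph{Jobs that are not deep.} They keep their samples. By Lemma~\ref{lem:zones}, at most two of these samples are anchors. The remaining jobs have height at most $L$ in $\tau$, so there are at most $L$ of them by Fact~\ref{fac:height}. We create no record for this group.

\emph{Jobs that moved via an anchor $u$.} There is one such group for each $u$. Suppose it has $\ell\ge1$ jobs. Choose a \emph{representative} $j'$ in the group whose option $w=\sigma_u(j')$ starts latest. If $j$ is in the group, we choose $j'=j$, which is allowed because $v$ starts at $t$. By Fact~\ref{fac:height} and the rule for moving,
$$H_\tau(j')\ge H_{\sigma_u}(j')\ge\ell.$$
Since $j'\in J_u$, its sample meets the zone of $u$. By property 2) of Lemma~\ref{lem:zones}, the tuple $(\tau(j'),u,w,\ell)$ is a record, and it occurs. As $t\in w$, Lemma~\ref{lem:avoid} shows that $t\notin u$.

\emph{Deep jobs that did not move.} Suppose there are $\ell\ge1$ of them. Choose a representative $j'$ whose sample starts latest, and let $u$ be the anchor whose zone contains $t$. Since $t\in\tau(j')$, we have $j'\in J_u$. The job did not move, so
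$$H_{\sigma_u}(j')>H_\tau(j')\ge\ell,$$
where the second inequality is Fact~\ref{fac:height}. As before, $(\tau(j'),u,\sigma_u(j'),\ell)$ is a record that occurs. This time $t\in u$, so $u$ differs from the anchors of all previous records.

Let $R$ consist of these records. Then $\ell(R)\ge A_\sigma(t)-L-2$. The representatives lie in different groups, so they are distinct. The anchors are distinct samples, so their owners are distinct. Representatives are deep and owners of anchors are not. Hence $R$ is proper.

If $j$ moved, then it is a representative, and (a) holds. Otherwise $\tau(j)=v$. If $j$ is a job of $R$, then its sample is mentioned, and (a) holds. If it is not, then (b) holds.
\end{proof}

The next lemma contains the gain from $\gamma_{i-1}$ to $\gamma_i$.

\begin{lemma}[Probability of a set of records]
\label{lem:prob}
For every proper set $R$,
$$\Prob{R\text{ occurs}}\le\wt(R)\cdot B^{-\gamma_i\ell(R)}.$$
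If $j$ is not a job of $R$, then also
$$\Prob{R\text{ occurs and }\tau(j)=v}\le x_v\cdot B\cdot\wt(R)\cdot B^{-\gamma_i\ell(R)}.$$
\end{lemma}
\begin{proof}
Let the records of $R$ be $(o_k,u_k,w_k,\ell_k)$ for $k=1,\dots,q$. We reveal the randomness in three stages.

\emph{Stage 1: the samples of the jobs of $R$.} They must be the options $o_k$ and $u_k$. Since $R$ is proper, this has probability $\prod_k x_{o_k}x_{u_k}$.

\emph{Stage 2: the other samples.} Let $X$ be the number of jobs of $J$, other than the jobs of $R$, whose samples contain at least one of the fixed times $s_{o_1},\dots,s_{o_q}$. This is a sum of independent $0/1$ variables, and it is independent of Stage 1. By Lemma~\ref{lem:cond}, its mean is at most $q$.

Suppose $R$ occurs. The owner of $o_k$ is deep, so at least $\max\{L,\ell_k\}$ samples contain $s_{o_k}$. We claim that any one sample contains $s_{o_k}$ for at most three indices $k$. Number the zones from left to right, and let $z_k$ be the number of the zone of $u_k$. The numbers $z_k$ are distinct. Since $o_k$ meets zone $z_k$, property 1) of Lemma~\ref{lem:zones} shows that $s_{o_k}$ lies in zone $z_k-1$ or zone $z_k$. A sample that starts in zone $z$ meets only zones $z$ and $z+1$. It can therefore contain $s_{o_k}$ only if $z_k\in\{z,z+1,z+2\}$, which proves the claim.

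Discounting the $2q$ jobs of $R$, we see that $R$ can occur only if
\begin{equation}
\label{eqn:X}
X\ge\frac13\sum_{k=1}^q\max\{L,\ell_k\}-2q.
\end{equation}
By Fact~\ref{fac:chernoff}, this has probability at most $\prod_kB^{\,B+2-\max\{L,\ell_k\}/3}$.

\emph{Stage 3: the recursive calls.} Fix all samples. This fixes the anchors and the sets $J_u$. We may assume that each $u_k$ is an anchor and that the owner of $o_k$ lies in $J_{u_k}$, since otherwise $R$ does not occur. The calls for the distinct anchors $u_1,\dots,u_q$ are independent. By the induction hypothesis, the call for $u_k$ gives the owner of $o_k$ the option $w_k$ and a height of at least $\ell_k$ with probability at most
$$x^{S\cup\{u_k\}}_{w_k}\cdot B^{\,a_{i-1}-\gamma_{i-1}\ell_k}.$$

Multiplying the three bounds, we get
$$\Prob{R\text{ occurs}}\le\prod_{k=1}^q x_{o_k}\,x_{u_k}\,x^{S\cup\{u_k\}}_{w_k}\cdot B^{\,a_{i-1}+B+2-\gamma_{i-1}\ell_k-\max\{L,\ell_k\}/3}.$$
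Our parameters satisfy $a_{i-1}+B+2\le2a_{i-1}=L/12$. Also, $\max\{L,\ell_k\}/3\ge L/12+\ell_k/4$. So the exponent of $B$ in the $k$-th factor is at most
$$-\gamma_{i-1}\ell_k-\frac{\ell_k}4=-\gamma_i\ell_k-\frac{\ell_k}{12}.$$
Since $B^{-\ell_k/12}\le2^{-\ell_k}$, the first bound follows.

For the second bound, we also reveal $\tau(j)$ in Stage 1, which gives a factor $x_v$. We then leave $j$ out of $X$. This lowers the right side of \eqref{eqn:X} by one, which costs a factor $B$.
\end{proof}

There are many possible records, but their total weight is constant.

\begin{lemma}[Total weight]
\label{lem:weight}
The total weight of all records is at most $4$. The total weight of the records that mention $v$ is at most $5x_v$.
\end{lemma}
\begin{proof}
Summing $2^{-\ell}$ over $\ell\ge1$ gives $1$. Fix $o$ and $w$, and apply property 3) of Lemma~\ref{lem:cond} to the first time and to the last time of $o$. This gives
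$$\sum_u x_u\,x^{S\cup\{u\}}_w\le2x_w,$$
where $u$ ranges over the options allowed in a record. So the records with given $o$ and $w$ have total weight at most $2x_ox_w$.

The options $o$ and $w$ lie in the same list, on which $x$ sums to $1$. Hence the records with a given $o$ have total weight at most $2x_o$, and those with a given $w$ have total weight at most $2x_w$. In every record, $o$ or $w$ contains $t$. The total weight is therefore at most
$$2\sum_{o\ni t}x_o+2\sum_{w\ni t}x_w\le4.$$

By the same bounds, the records with $o=v$ or $w=v$ have total weight at most $4x_v$. Consider a record of positive weight with $u=v$. By property 2) of Lemma~\ref{lem:cond}, $w$ is disjoint from $v$. As $t\in v$, it must be $o$ that contains $t$. These records have total weight at most
$$\sum_{o\ni t}x_o\,x_v\sum_{w}x^{S\cup\{v\}}_w\le x_v,$$
where $w$ ranges over the list that contains $o$.
\end{proof}

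We can now complete the induction by a union bound.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
By Lemma~\ref{lem:weight}, summing over all finite sets $R$ of records gives
$$\sum_R\wt(R)\le\prod_{\text{records }\rho}\bigl(1+\wt(\rho)\bigr)\le e^4.$$
By singling out one record that mentions $v$, we see that the sets containing such a record have total weight at most $5x_ve^4$.

Suppose $\sigma(j)=v$ and $H_\sigma(j)\ge h$. By Lemma~\ref{lem:explain}, a proper set $R$ with $\ell(R)\ge h-L-2$ occurs, and (a) or (b) holds. We use the first bound of Lemma~\ref{lem:prob} in case (a) and the second in case (b). This gives
\begin{align*}
\Prob{\sigma(j)=v\text{ and }H_\sigma(j)\ge h}
&\le\left(5x_ve^4+x_vBe^4\right)\cdot B^{-\gamma_i(h-L-2)}\\
&\le x_v\cdot B^{\,2+\gamma_i(L+2)-\gamma_ih},
\end{align*}
because $(5+B)e^4\le B^2$ for $B\ge2^{12}$. Finally,
$$2+\gamma_i(L+2)\le\gamma_i(24a_{i-1}+4)\le26\gamma_ia_{i-1}=a_i.$$
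This proves the lemma for $i$.
\end{proof}

\subsection{A Remark on Running Time}
\label{sec:time}

We try at most $|\calJ|\le N$ values of $m$, and each $m$-fold instance has at most $N^2$ options. It suffices to impose \eqref{eqn:time} at the first times of options. So $\LP_r$ has size $N^{O(r)}$ and can be solved in time $N^{O(r)}$.

By Lemma~\ref{lem:zones}, a call of \Round passes each job to at most two recursive calls. Calls without jobs can be skipped. One trial thus draws at most $2^{r+1}|\calJ|$ samples in total, and each call takes polynomial time apart from its recursive calls. The expected running time of Algorithm~\ref{alg:framework} is $N^{O(r)}$.

\section{A Matching Integrality Gap}
\label{sec:gap}

Chuzhoy et al.~\cite{CGKN} show that the natural relaxation has integrality gap $\Theta(\log n/\log\log n)$. We take the standard nested instance with this gap, and let every job choose among $r+1$ copies of it.

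\paragraph*{Construction of the instance.}
Let $K\ge3$, and take the complete $K$-ary tree of depth $K$. Give the root an interval of length $K^K$, and divide the interval of each inner node equally among its children. Place $r+1$ disjoint \emph{copies} of these intervals on the time line. Each inner node is a job. Its options are the intervals of its $K$ children in each of the $r+1$ copies. Every time lies in at most $K$ options, and they all belong to one copy.

The number $n$ of jobs satisfies $2^K\le K^{K-1}\le n\le K^K$. Hence $K\ge\log n/\log K\ge\log n/\log\log n$.

\begin{lemma}
\label{lem:gapint}
Every schedule has maximum load at least $K/(r+1)$.
\end{lemma}
\begin{proof}
Start at the root, and always go to the child chosen by the current job. This visits $K$ jobs. At least $K/(r+1)$ of them use the same copy, and there their intervals are nested.
\end{proof}

\begin{lemma}
\label{lem:gapfrac}
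The relaxation $\LP_r$ is feasible for this instance.
\end{lemma}
\begin{proof}
Call a set of options \emph{scattered} if its members belong to distinct jobs and to distinct copies. For $|S|\le r+1$, put
$$y_S=\prod_{k=0}^{|S|-1}\frac1{K(r+1-k)}$$
if $S$ is scattered, and $y_S=0$ otherwise. Then $y_\varnothing=1$. Fix $S$ with $|S|\le r$. If $S$ is not scattered, all terms in \eqref{eqn:job} and \eqref{eqn:time} are zero. So let $S$ be scattered.

Consider \eqref{eqn:job}. If $S$ contains an option of $j$, this option contributes $y_S$ and the others contribute zero. Otherwise $j$ has $K(r+1-|S|)$ options in unused copies, and each contributes $y_S/(K(r+1-|S|))$.

Consider \eqref{eqn:time}. If $S$ has a member in the copy containing $t$, only this member can contribute, and it contributes at most $y_S$. Otherwise at most $K$ options contribute, each at most $y_S/K$.
\end{proof}

Theorem~\ref{thm:gap} follows from Lemmas~\ref{lem:gapint} and~\ref{lem:gapfrac}.

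\section{Rent Minimization with Interval Lists}
\label{sec:rent}

In this model, we are also given a rent length $T$. A rent that starts at time $s$ provides one machine during $[s,s+T)$. Each job must choose an option and a rent that contains it, and jobs on the same rent must be disjoint. We minimize the number of rents.

Without a restriction on the lists, this problem contains Set Cover. Given $n$ elements, let $T=n$, and give each set its own period of length $T$, with gaps of length $T$ between the periods. Element $j$ becomes a unit-size job that may use the $j$-th time unit of the period of any set containing it. The minimum number of rents equals the size of a minimum cover. Thus a ratio of $(1-\varepsilon)\ln n$ is NP-hard~\cite{DS}.

For short jobs, we cut the time line into periods of length $T$, in the same way as Saha~\cite{Saha} and Fineman and Sheridan~\cite{FS} treat short windows.

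\begin{lemma}[Reduction]
\label{lem:rent}
A $\Gamma$-approximation for Discrete Machine Minimization gives a $9\Gamma$-approximation for Rent Minimization with interval lists and short jobs.
\end{lemma}
\begin{proof}
Let $\calJ_k$ be the set of jobs whose earliest option starts in $[kT,(k+1)T)$. All their options lie in $P_k=[kT,(k+2)T)$. Let $m_k$ be the minimum number of machines for $\calJ_k$.

We schedule each nonempty $\calJ_k$ on at most $\Gamma m_k$ machines, and replace each machine by at most three rents. Two rents cover the two halves of $P_k$. At most one job of the machine meets both halves. Its length is at most $T$, so a third rent serves it. In total we use at most $3\Gamma\sum_km_k$ rents.

In an optimal solution, at least $m_k$ rents serve jobs of $\calJ_k$, and each of them meets $P_k$. A rent meets $P_k$ for at most three values of $k$. So an optimal solution has at least $\frac13\sum_km_k$ rents.
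\end{proof}

Theorem~\ref{thm:rent} follows from Lemma~\ref{lem:rent} and Theorem~\ref{thm:main}.

\section{Conclusion and Future Work}

We have shown that randomized rounding is not optimal for Discrete Machine Minimization. For $r$ up to $\Theta(\log\log n/\log\log\log n)$, level $r$ of the hierarchy improves the ratio by a factor of $\Theta(r)$, and this is tight for the relaxation.

This does not settle the approximability of the problem. Our best ratio is still $(\log n)^{1-o(1)}$, and an unbounded improvement needs slightly superpolynomial time. The range of $r$ is limited by the thresholds $L_i$, which grow by a factor of $\Theta(i)$ per level. Does the ratio $O(\log n/(r\log\log n))$ persist for $r$ up to a small power of $\log n$? This would give a $(\log n)^{1-\Omega(1)}$-approximation in quasi-polynomial time.

It also remains open whether a ratio of $o(\log n/\log\log n)$ is possible in polynomial time. By Theorem~\ref{thm:gap}, a constant level of our relaxation does not suffice for this.

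\end{document}
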